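\documentclass[3p]{elsarticle}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}\newcommand{\bff}{\mathbf{f}}\newcommand{\bg}{\mathbf{g}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\be}{\mathbf{e}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}\newcommand{\bd}{\mathbf{d}}\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bL}{\mathbf{L}}
\newcommand{\ou}{\overline{\mathbf{u}}}\newcommand{\ov}{\overline{\mathbf{v}}}
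\newcommand{\bA}{\mathbf{A}_\ast}\newcommand{\bB}{\mathbf{B}_\ast}
\newcommand{\bC}{\mathbf{C}_\ast}\newcommand{\bD}{\mathbf{D}_\ast}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cJ}{\mathcal{J}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\oO}{\overline{\Omega}}\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Selection and Stability of Critical Discontinuous Patterns\\ in Reaction-Diffusion-ODE Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reaction-diffusion-ODE systems can have continua of stable stationary patterns with jump discontinuities. We ask which patterns are reproducible, in the sense that they attract an open set of continuous initial data. For nondegenerate gradient-like kinetics, we show that such a pattern can jump only at a fold of the kinetics. Zero then lies in the essential spectrum of the linearization, so that linearized stability fails. We develop a stability theory for this critical case, for any number of components and in any space dimension. When the rest of the spectrum is stable, the dynamics is governed by a compact operator on the jump interface. If this operator is strictly positive, stability changes when its spectral radius crosses one. Below this threshold, the pattern attracts an open set of continuous data at the exact rate $t^{-2}$, with constants given by zeros of Bessel functions. In the hysteresis model with a morphogen source, for almost every source strength, the pattern developing from rest is either continuous or obeys this law.
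\end{abstract}

\begin{keyword}
Reaction-diffusion-ODE system \sep discontinuous pattern \sep pattern selection \sep critical case \sep nonlinear stability \sep self-similarity
\end{keyword}
\end{frontmatter}

\section{Introduction}

Reaction-diffusion equations coupled to ordinary differential equations (ODEs) describe tissues whose immobile cells communicate through diffusing signals. When the cells are bistable, such a system typically has a continuum of stationary patterns with jumps \cite{CMCKS2,HMCT,KMCT,Weinberger}. Kowall, Marciniak-Czochra and M\"unnich \cite{KMM} proved that a bounded steady state is nonlinearly stable if the spectral bound $s(\bL)$ of its linearization is negative, and unstable if it is positive. A pattern in a developing tissue has to be more than stable. It has to arise from continuous initial states, and always at the same place. We show that this requirement excludes the case $s(\bL)<0$ for discontinuous patterns. We then study the case $s(\bL)=0$, which \cite{KMM} leaves open, and prove that it contains reproducible patterns.

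\subsection*{Mathematical challenges}

The patterns in question jump at a saddle-node of the cell kinetics. Zero is then an edge of the essential spectrum, and no center manifold reduction is available. Arbitrarily small perturbations make a layer of cells switch to another equilibrium. A layer of width $\eps$ acts on the diffusing components as a surface source of size $\eps$. This is a first-order effect which $\bL$ does not see. Moreover, a cell at distance $\eps$ from the interface needs a time of order $\eps^{-1/2}$ to switch, and this is also the time scale on which the front moves. The position of the front therefore depends on its entire history.

\subsection*{State of the art}

Regular patterns are unstable in many reaction-diffusion-ODE systems \cite{CMCKS1}. Discontinuous patterns are constructed, and their stability is studied, in \cite{CMCKS2,HMCT,KMCT,MCAM,TZ,Weinberger}. Stabilization of trajectories under weak coupling is proved in \cite{EZ}. On the real line, logarithmically creeping fronts are constructed in \cite{HS}, and stability and pinning of fronts that jump strictly between the folds are shown in \cite{Hou}. To our knowledge, no earlier result decides the stability of a pattern which jumps at a fold while the cells act back on the signal.

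The idea that bistable cells reading a \emph{prescribed} gradient form a boundary at a threshold of the kinetics goes back to \cite{LSW}. In that setting, the exponent in our $t^{-2}$ law follows from the classical passage time $\pi/\sqrt\mu$ of the equation $\dot y=y^2+\mu$. The same bottleneck underlies the $3/2$ power law for the speed of unpinning fronts in \cite{AFSS}. Our interface operator is analogous to the one used by Amari \cite{Amari} for neural fields with a threshold nonlinearity.

\subsection*{Problem formulation}

We consider the system
\begin{equation}\label{sys}
\partial_t\bu=\bff(\bu,\bv,x),\qquad \partial_t\bv=\mathbf{D}^v\Delta\bv+\bg(\bu,\bv,x)\quad\text{in }\Omega,\qquad \partial_{\mathbf n}\bv=\mathbf 0\quad\text{on }\partial\Omega,
\end{equation}
for $\bu\in\mathbb R^m$ and $\bv\in\mathbb R^k$, where $\mathbf D^v$ is diagonal with positive entries.

\begin{assumption}[Regularity]\label{ass:reg}
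The domain $\Omega\subset\mathbb R^n$ is bounded with $C^2$ boundary, and $\bff,\bg$ are of class $C^3$ on $\mathbb R^{m+k}\times\oO$.
\end{assumption}

This assumption is in force throughout. Initial values consist of a bounded Borel function $\bu^0$ and a function $\bv^0\in X:=C(\oO)^k$. Solutions are mild solutions \cite{Rothe}, and they exist as long as they remain bounded. The ODE is solved at every point $x$, and we call it the \emph{cell} at $x$.

Let $(\ou,\ov)$ be a bounded steady state, so that $\ov\in C^1(\oO)^k$. As in \cite{KMM}, we write $\bA,\bB,\bC,\bD$ for $\nabla_\bu\bff,\nabla_\bv\bff,\nabla_\bu\bg,\nabla_\bv\bg$ evaluated at the steady state, and $\bL$ for the linearized operator. By \cite[Proposition 2.3]{KMM}, $\sigma(\bL)$ consists of a set of eigenvalues and of $\sigma(\bA)$, the essential range of the spectra of the matrices $\bA(x)$.

\begin{definition}
The \emph{basin} of $(\ou,\ov)$ is the set of initial values in $C(\oO)^{m+k}$ whose solution is global, bounded and converges to $(\ou,\ov)$ in $L^1(\Omega)^m\times X$. The steady state is \emph{selected} if its basin is not meagre.
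\end{definition}

By Baire's theorem, a steady state is selected if its basin contains a non-empty open set.

The \emph{frozen kinetics} at $x$ is $\bF(\bu,x):=\bff(\bu,\ov(x),x)$. An equilibrium $\ba$ of $\bF(\cdot,x)$ is a \emph{sink} if all eigenvalues of $\nabla_\bu\bF(\ba,x)$ have negative real part. It is a \emph{fold} with \emph{target} $\ba'$ if the following conditions hold. Zero is a simple eigenvalue and all others have negative real part. The right and left null vectors can be normalized by
\begin{equation}\label{normal}
\be^\ast\cdot\be=1,\qquad \be^\ast\cdot\nabla_\bu^2\bF[\be,\be]=2 .
\end{equation}
Finally, $\ba'$ is a sink which attracts every non-constant orbit that tends to $\ba$ as $t\to-\infty$. The normalization \eqref{normal} determines $\be$ and $\be^\ast$.

\begin{definition}\label{def:fold}
A bounded steady state is a \emph{fold pattern} if $\oO$ is the disjoint union of two relatively open sets $\Omega_\pm$ and their common relative boundary $\Gamma\ne\emptyset$, where $\Gamma\subset\Omega$ is a compact $C^1$ hypersurface without boundary (a finite set if $n=1$), and
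\begin{itemize}
\item[(i)] $\ou$ is continuous on $\Omega_\pm$, and $\ou(x)$ is a sink for $x\notin\Gamma$;
\item[(ii)] $\ou$ has limits $\bu_\pm(\zeta)$ from $\Omega_\pm$ at each $\zeta\in\Gamma$, and $\bu_-(\zeta)$ is a fold with target $\bu_+(\zeta)$;
\item[(iii)] $a(\zeta):=|\nabla_x\bF(\bu_-(\zeta),\zeta)^{T}\be^\ast|\neq0$ on $\Gamma$.
\end{itemize}
We set $\ou=\bu_-$ on $\Gamma$.
\end{definition}

\subsection*{Main objectives of the work}

The first objective is a necessary condition for selection. Theorem \ref{thm:nec} shows, for nondegenerate gradient-like kinetics, that a selected steady state can jump only from a fold to its target. Hence $0\in\sigma(\bL)$. In particular, none of the discontinuous patterns proved stable for the two model examples of \cite{KMM} is selected.

The second objective is a principle of linearized stability for fold patterns. We assume that the essential spectrum at zero is the only obstruction to stability (Assumption \ref{ass:spec}). We introduce a compact operator $M$ on $C(\Gamma)$, which measures how far the switching threshold moves when a thin layer of cells along $\Gamma$ is switched. Theorems \ref{thm:stab} and \ref{thm:instab} give stability and instability criteria in terms of $M$. If $M$ is strictly positive, the pattern is stable for spectral radius $r(M)<1$ and unstable for $r(M)>1$.

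The third objective is to prove that selection takes place. If $M\ge0$ and $r(M)<1$, then the basin contains an open set by Theorem \ref{thm:sel}. For these data, the front of switched cells lags behind $\zeta\in\Gamma$ by the distance
\[
\frac{\varphi(\zeta)+o(1)}{a(\zeta)\,t^2},\qquad\text{where}\quad \varphi=j_\nu^2,\quad \nu=\sqrt{\tfrac14+M\varphi},
\]
and $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. The theorem also covers operators $M$ without a sign. For a single jump in one dimension, $M$ is a number $\kappa$, and the conclusion holds whenever $-1/(4j_0^2)<\kappa<1$. No smallness of the coupling, comparison principle or Lyapunov functional for \eqref{sys} is required.

\subsection*{Structure of the paper}

Section \ref{sec:lin} contains the linear theory and the definition of $M$. Stability and instability are proved in Section \ref{sec:stab}, and selection is treated in Section \ref{sec:sel}. Section \ref{sec:appl} verifies all hypotheses for the hysteresis model and for a spatially homogeneous activator-inhibitor model. The analysis of a single cell near a fold is given in the Appendix.

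\section{Linearization}\label{sec:lin}

Except in Section \ref{sec:nec}, $(\ou,\ov)$ is a fold pattern. We write $\bw=\bv-\ov$ and denote supremum norms by $\|\cdot\|$. The constants $C,c>0$ may change from line to line, and they do not depend on the parameter $\eta$ unless this is indicated.

In the Appendix we construct, on a neighborhood $N$ of $\Gamma$, coordinates $\bu=\bu_f(x)+y\,\be(x)+\bz$ with $\be^\ast\cdot\bz=0$ and $\bu_f=\bu_-$ on $\Gamma$. In these coordinates a cell obeys, to leading order,
\[
\dot y=y^2+\mu(x)+\bb(x)\cdot\bw,\qquad \bb:=(\nabla_\bv\bff)^T\be^\ast .
\]
Here $\mu\in C^1(N)$, $\pm\mu>0$ in $N\cap\Omega_\pm$, and $|\nabla\mu|=a$ on $\Gamma$. A cell \emph{switches} when $y$ reaches a fixed small number $y_0$; afterwards it relaxes to the sink $\bu_+(x)$. The precise statement is Lemma \ref{lem:cell}.

Let $N_\eta=\{x\in N:|\mu|<\eta\}$. We take $N=N_{\eta_0}$ with $\eta_0$ small, and set $\mu=\pm\eta_0$ on $\Omega_\pm\setminus N$. By Definition \ref{def:fold} and Lemma \ref{lem:cell} (iii),
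\begin{equation}\label{expA}
|\e^{t\bA(x)}|\le C\e^{-c|\mu(x)|^{1/2}t}\qquad(x\notin\Gamma,\ t\ge0).
\end{equation}

\subsection{Spectral properties}

Let $\cM$ be the Banach space of $\mathbb C^k$-valued measures on $\oO$ with
\[
\|\bh\|_\ast:=\sup_{x,\ \rho>0}\rho^{1-n}|\bh|(B_\rho(x))<\infty .
\]
It contains $L^n(\Omega)^k$ continuously, as well as all bounded densities on $\Gamma$. We write $\bh_i\rightharpoonup\bh$ if the sequence is bounded in $\cM$ and converges when tested with continuous functions. In local $C^1$ coordinates $(\zeta,\mu)$ near $\Gamma$, we have $\mathrm dx=(a(\zeta)^{-1}+o(1))\dd\mu\dd\mathcal H^{n-1}(\zeta)$ as $\mu\to0$. In particular,
\begin{equation}\label{coarea}
\|\chi(\mu)\one_N\|_\ast\le C\|\chi\|_{L^1(-\eta_0,\eta_0)} .
\end{equation}

Let $E(t)=\e^{t(\mathbf D^v\Delta-1)}$ with Neumann boundary conditions. The heat kernel is positive, continuous on $(0,\infty)\times\oO\times\oO$, and has a Gaussian upper bound \cite[Theorem 3.2.9]{Davies}. Summation over annuli gives
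\begin{equation}\label{heat}
\|E(t)\bh\|\le Ct^{-1/2}\e^{-t/2}\|\bh\|_\ast .
\end{equation}
Moreover, $E(t)\in\mathcal L(\cM,X)$ is norm-continuous for $t>0$, and $\bh_i\rightharpoonup\bh$ implies $E(t)\bh_i\to E(t)\bh$ in $X$. In particular, $E(t)$ is compact. Estimate \eqref{heat} and the singular Gronwall inequality also give the following fact, which does not involve any steady state.
\begin{itemize}
\item[(D)] On bounded time intervals, uniformly bounded solutions of \eqref{sys} depend continuously on their initial values in $L^n(\Omega)^m\times X$.
\end{itemize}

We use a hat for Laplace transforms and $\ast$ for convolution in time. Functions are extended by zero before their initial time. For $0\le\eta<\eta_0$, let
\[
\cK_\eta(t)=E(t)(I+\bD)+\int_0^tE(t-s)\,\one_{\oO\setminus N_\eta}\bC\e^{s\bA}\bB\dd s\in\mathcal L(X).
\]
This is the kernel obtained by eliminating $\bu$ from the linearized system, with the cells in $N_\eta$ left out. By \eqref{expA}--\eqref{heat},
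\begin{equation}\label{Keta}
\int_0^\infty\|\cK_\eta-\cK_0\|\dd t\le C\int_0^\eta\mu^{-1/2}\dd\mu\le C\sqrt\eta ,
\end{equation}
and $\cK_\eta$ has an exponential moment for $\eta>0$.

\begin{assumption}[Spectral condition]\label{ass:spec}
For $\re\lambda\ge0$, the Neumann problem
\[
\lambda\bw=\mathbf D^v\Delta\bw+\bD\bw+\bC(\lambda-\bA)^{-1}\bB\bw ,
\]
understood as $\bw=\widehat\cK_0(\lambda)\bw$, has only the trivial solution in $X$.
\end{assumption}

For $\lambda\neq0$ this says that $\lambda$ is not an eigenvalue of $\bL$, so that $s(\bL)=0$. For $\lambda=0$ the coefficient has the integrable singularity $|\mu|^{-1/2}$, and the condition excludes a resonance. Assumption \ref{ass:spec} is imposed in Sections \ref{sec:lin}--\ref{sec:sel}, except in Section \ref{sec:nec}.

We use the Paley--Wiener lemma in the following form \cite[Theorem 0.7]{Pruss}. If $Y$ is a Banach space, $\cK\in L^1(\mathbb R_+;\mathcal L(Y))$, and $I-\widehat\cK(\lambda)$ is invertible for $\re\lambda\ge0$, then there is $\cR\in L^1(\mathbb R_+;\mathcal L(Y))$ with $\cR=\cK+\cK\ast\cR=\cK+\cR\ast\cK$.

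\begin{lemma}\label{lem:res}
For small $\eta\ge0$, the resolvent kernel $\cR_\eta$ of $\cK_\eta$ is integrable, and $\cR_\eta\to\cR_0$ in $L^1$ as $\eta\to0$. Hence $P_\eta:=E+\cR_\eta\ast E$ converges to $P_0$ in $L^1(\mathbb R_+;\mathcal L(\cM,X))$. For small $\eta>0$, both $\cR_\eta$ and $P_\eta$ have an exponential moment.
\end{lemma}

\begin{proof}
The operator $\widehat\cK_0(\lambda)$ is compact. Thus Assumption \ref{ass:spec} and the Paley--Wiener lemma give $\cR_0\in L^1$. In the convolution algebra $L^1$ with a unit adjoined, the invertible elements form an open set and inversion is continuous. We apply this to $\cK_\eta$, using \eqref{Keta}, and then to $\e^{\gamma t}\cK_\eta$ with $\gamma=\gamma(\eta)>0$ small. The resolvent kernel of the latter is $\e^{\gamma t}\cR_\eta$.
\end{proof}

By dominated convergence, $\widehat P_\eta(0)$ and almost every $P_\eta(t)$ turn $\rightharpoonup$ into convergence in $X$.

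\begin{definition}
Let $[\bg]=\bg(\bu_+,\ov,\cdot)-\bg(\bu_f,\ov,\cdot)$ on $N$. For $\xi\in L^\infty(\Gamma)$, set
\[
\cJ\xi=[\bg]\,\frac{\xi}{a}\,\mathcal H^{n-1}|_\Gamma,\qquad G\xi=\widehat P_0(0)\cJ\xi,\qquad M\xi=\bb\cdot G\xi|_\Gamma .
\]
We call the compact operator $M:L^\infty(\Gamma)\to C(\Gamma)$ the \emph{interface operator}.
\end{definition}

Equivalently, $(I-\widehat\cK_0(0))G\xi=\widehat E(0)\cJ\xi$. In other words, $\bw=G\xi$ solves the Neumann problem
\[
-\mathbf D^v\Delta\bw-(\bD-\bC\bA^{-1}\bB)\bw=\cJ\xi .
\]

\subsection{Reduction to the interface layer}

The next lemma shows that, apart from a thin layer, the cells respond linearly. We state it for a prescribed function $\bw$, which need not solve the diffusion equation.

\begin{lemma}\label{lem:red}
Let $\omega$ be a small constant, or let $\omega(t)=K/t^2$ with $t\ge t_\ast\ge1$. Let $\bw:[t_\ast,t_1]\to X$ be piecewise continuous with $\|\bw\|\le\omega$, and let $\partial_t\bu=\bff(\bu,\ov+\bw,x)$. Suppose that, for some $C_0$ and $R$,
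\begin{equation}\label{outer}
|\bu|\le C_0,\qquad |\bu-\ou|\le C_0\,\omega|\mu|^{-1/2}\quad\text{outside }Z(t):=\{|\mu|<R\omega(t)\}.
\end{equation}
Define the layer source $\bh$ and the defect $\bd$ by
\[
\bh=\one_Z\big(\bg(\bu,\ov,\cdot)-\bg(\ou,\ov,\cdot)\big),\qquad
\bd=\bw-E\ast\big(\bw+\bg(\bu,\ov+\bw,\cdot)-\bg(\ou,\ov,\cdot)\big).
\]
Then $\|\bh\|_\ast\le C\omega$ and, for every small $\eta>0$,
\begin{gather}
\bw=\bd+\cK_\eta\ast\bw+E\ast(\bh+\br_\eta),\qquad \bw=\bd+\cR_\eta\ast\bd+P_\eta\ast(\bh+\br_\eta),\label{volt}\\
\|\br_\eta\|_\ast\le C\sqrt\eta\,\omega+C_\eta\omega^2+C\e^{-c\sqrt\eta(t-t_\ast)}\sup_{\oO\setminus N_\eta}|\bu(t_\ast)-\ou|.\label{rem}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{coarea}, $\|\one_Z\|_\ast\le C\omega$. The first identity in \eqref{volt} holds with
\[
\br_\eta=\bg(\bu,\ov+\bw,\cdot)-\bg(\ou,\ov,\cdot)-\bD\bw-\bh-\one_{\oO\setminus N_\eta}\bC\int_{t_\ast}^t\e^{(t-s)\bA}\bB\bw(s)\dd s ,
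\]
and the second one follows from the first. We have $|\br_\eta|\le C\omega$ on $N_\eta\cap Z$ and $|\br_\eta|\le C\omega|\mu|^{-1/2}$ on $N_\eta\setminus Z$. By \eqref{coarea}, these sets contribute $C\omega^2+C\sqrt\eta\,\omega$. Outside $N_\eta$ we have $|\bu-\ou|\le C_\eta\omega$ and $|\bh|\le C_\eta\omega^2$, because $\omega\ge\eta/R$ whenever $Z$ meets this set. Taylor's formula, the variation of constants formula and \eqref{expA} give the remaining terms of \eqref{rem}.
\end{proof}

If $(\bu,\ov+\bw)$ solves \eqref{sys} for $t\ge t_0$, then $\bd(t)=E(t-t_0)\bd(t_0)$ for these times. If $t_0=t_\ast$, then $\bd(t_0)=\bw(t_0)$.

\section{Nonlinear stability analysis}\label{sec:stab}

A fold pattern is never stable with respect to the supremum norm of $\bu$; this follows from the first step in the proof of Theorem \ref{thm:instab}. We therefore use the following notion.

\begin{definition}\label{def:stab}
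The pattern is \emph{nonlinearly stable} if for every $\eps>0$ there is $\delta>0$ such that each solution with $\|(\bu^0,\bv^0)-(\ou,\ov)\|<\delta$ is global and satisfies $\|\bu(t)-\ou\|_{L^1}+\|\bw(t)\|<\eps$ for all $t\ge0$. Otherwise it is \emph{nonlinearly unstable}.
\end{definition}

\begin{lemma}\label{lem:const}
There are constants $C_0,C_2,R>1$ with the following property. Let $\omega>0$ be a small constant, let $\|\bw\|\le\omega$ on $[0,t_1]$, and set $Z_-=\{-R\omega<\mu\le0\}$. Suppose that at each point either $|\bu^0-\ou|\le\omega/R$, or the point lies in $Z_-$ and $\bu^0=\bu_f+y\be$ with $0<y<y_0$. Then \eqref{outer} holds, $|\bh|\le C\omega$ outside $Z_-$, and no cell of $N\cap\Omega_-$ outside $Z_-$ switches. A cell in $Z_-$ with switching time $T$ satisfies
\begin{itemize}
\item[(i)] $y\ge-C_2\sqrt\omega$ for $t<T$, and $|\dot y|+|\bh|^2\le C\omega$ as long as $y\le C_2\sqrt\omega$;
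\item[(ii)] $\dot y\ge y^2/2$ if $t<T$ and $y\ge C_2\sqrt\omega$;
\item[(iii)] $|\bh-[\bg]|\le C(\sqrt\omega+\e^{-c(t-T)})$ for $t\ge T$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\Omega_+$ and on $\Omega_-\setminus N$, the sinks $\ou(x)$ are uniformly stable, so that $|\bu-\ou|\le C\omega$. For the other cells, Lemma \ref{lem:cell} applies if $R$ is large, since then $|\bz(0)|\le C_1(|\mu|+\omega)$. If $\mu\le-R\omega$, part (iii) of that lemma gives
\[
|\bu-\ou|\le C\omega|\mu|^{-1/2}\le CR^{-1}|\mu|^{1/2}
\]
as long as $y\le0$. The coordinate of $\ou$ is $\overline y=-|\mu|^{1/2}+O(\mu)$, so $y$ stays negative for large $R$. In $Z_-$, estimate \eqref{ric} gives $|\dot y-y^2|\le y^2/4+C\omega$. This proves (i) and (ii), and (iii) follows from Lemma \ref{lem:cell} (ii).
\end{proof}

\subsection{Stability of fold patterns}

\begin{theorem}\label{thm:stab}
Suppose that there are a positive function $\xi_0\in C(\Gamma)$ and $\gamma>0$ such that $M\xi\le\xi_0-\gamma$ whenever $0\le\xi\le\xi_0$. Then the fold pattern is nonlinearly stable. More precisely, if $\eps=\|(\bu^0,\bv^0)-(\ou,\ov)\|$ is small, then
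\[
\|\bu(t)-\ou\|_{L^1}+\|\bw(t)\|\le C\eps\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Extend $\xi_0$ to a positive continuous function on $\oO$. Let $\omega=K\eps$ with $K\ge\max\{R,\|\xi_0\|\}$, and let $S=\{-\eps\xi_0<\mu\le0\}\subset Z_-$. Initially, $y\le-c\sqrt\eps$ on $Z_-\setminus S$. Let $t_1>0$ be the maximal time up to which $\|\bw\|\le\omega$ and $y\le0$ on $Z_-\setminus S$. Up to this time, Lemma \ref{lem:const} gives $\|\bh\|_\ast\le C\eps+C\omega^{3/2}$. Hence, by \eqref{volt} and \eqref{rem},
\[
\|\bw\|\le C\eps+C\sqrt\eta\,\omega+C_\eta\omega^{3/2}
\]
with constants independent of $K$. Choosing first $\eta$ and then $K$, we obtain $\|\bw\|\le\omega/2$ for small $\eps$. We now keep $K$ fixed and show that $t_1=\infty$ for small $\eps$. The theorem then follows from \eqref{outer}.

If this fails along a sequence $\eps\to0$, there are points $x_\eps\in Z_-\setminus S$ with $y(x_\eps,t_1)\ge-\eps$. We may assume $x_\eps\to\zeta\in\Gamma$. Since $|\dot y|\le C\eps$ at $x_\eps$, for small fixed $\theta>0$ the interval $I=[t_1-\theta\eps^{-1/2},t_1]$ lies in $[0,t_1]$, and $y^2\le C(\theta^2\eps+\eps^2)$ on $I$. Let $\langle\cdot\rangle$ denote the mean over $I$.

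The term $\bd+\cR_\eta\ast\bd$ and the contribution of the last term in \eqref{rem} have time integral $O(\eps)$ for fixed $\eta$. Their means are therefore $o(\eps)$. Since $P_\eta$ has a first moment,
\[
\langle P_\eta\ast\bh\rangle=\widehat P_\eta(0)\langle\bh\rangle+O(\eps/|I|).
\]
Given $y'>0$, Lemma \ref{lem:const} shows for small $\eps$ that a cell in $S$ spends at most the time $2/y'$ in $\{|y|>y'\}$ before it switches. Thus $\langle\bh\rangle=\vartheta[\bg]+o(1)$ uniformly on $S$, where $\vartheta(x)\in[0,1]$ is the fraction of $I$ after the switch. Along a subsequence, $\eps^{-1}\langle\bh\rangle\rightharpoonup\cJ\xi$ with $0\le\xi\le\xi_0$. Letting $\eps\to0$ and then $\eta\to0$ in \eqref{volt}, we find $\eps^{-1}\langle\bw\rangle\to G\xi$ in $X$. At $x_\eps$, estimate \eqref{ric} now yields
\[
\eps^{-1}\langle\dot y\rangle\le C\theta^2-\xi_0(\zeta)+M\xi(\zeta)+o(1)\le-\gamma/2
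\]
for small $\theta$. On the other hand, $y\le0$ on $I$ and $y(x_\eps,t_1)\ge-\eps$ imply $\eps^{-1}\langle\dot y\rangle\ge-1/|I|\to0$. This is a contradiction.
\end{proof}

\subsection{Instability of fold patterns}

\begin{theorem}\label{thm:instab}
If no non-zero $\xi\ge0$ in $L^\infty(\Gamma)$ satisfies $M\xi\le\xi$, then the fold pattern is nonlinearly unstable.
\end{theorem}

\begin{proof}
Assume that the pattern is stable. We construct a function $\xi$ that contradicts the hypothesis.

\emph{Step 1: switching a layer.} Let $y_i\downarrow0$ and $0<\eps\le y_i^2$. Take $\bv^0=\ov$, $\bu^0=\bu_f+y_i\be$ on $\{-\eps<\mu<0\}$, and $\bu^0=\ou$ elsewhere. These data are at distance $O(y_i)$ from the pattern. Hence $\sup_t\|\bw\|\to0$ as $i\to\infty$, uniformly in $\eps$, and the solutions are uniformly bounded by Lemma \ref{lem:const}. For fixed large $i$ and $\eps\to0$, fact (D) gives $\bw\to\mathbf 0$ on $[0,2/y_i]$. By Lemma \ref{lem:const} (ii), applied on this interval, we can choose $\eps=\eps_i$ so small that all perturbed cells switch.

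\emph{Step 2: the limit layer is not trivial.} Apply Lemma \ref{lem:const} on $[0,\infty)$ with $\omega_i=\eps_i+\sup_t\|\bw_i\|\to0$. Let $S_i\subset Z_-$ be the set of cells which eventually switch. Along a subsequence, $\omega_i^{-1}\one_{S_i}\rightharpoonup\xi a^{-1}\mathcal H^{n-1}|_\Gamma$ with $0\le\xi\le R$. A cell in $Z_-\setminus S_i$ always has $y\le C_2\sqrt{\omega_i}$, so that
\[
|\bh_i|\le C\one_{S_i}+C\sqrt{\omega_i}\,\one_Z .
\]
Suppose that $\xi=0$. Then $\eps_i=o(\omega_i)$, because $|S_i|\ge c\eps_i$. Positivity of the heat kernel gives $\sup_t\|E\ast\bh_i\|=o(\omega_i)$. By \eqref{volt} and \eqref{rem}, $\omega_i\le C\sqrt\eta\,\omega_i+o(\omega_i)$, which is false for small $\eta$. Hence $\xi\ne0$.

\emph{Step 3: the inequality.} For fixed $i$, the difference $\bh_i-[\bg]\one_{S_i}$ is the sum of a term $O(\sqrt{\omega_i})\one_Z$ and a bounded term which tends to zero pointwise as $t\to\infty$. The latter tends to zero in $L^n$, hence in $\cM$. From \eqref{volt} and \eqref{rem}, with $\eta\to0$ in the end, we obtain
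\[
\lim_{i\to\infty}\limsup_{t\to\infty}\|\omega_i^{-1}\bw_i(t)-G\xi\|=0 .
\]
Let $\theta>0$ and let $i$ be large. Consider a cell with $-\omega_i(\bb\cdot G\xi-\theta)<\mu<0$. The error in \eqref{ric} is at most $y^2/2+o(\omega_i)$. If the cell did not switch, we would have $\dot y\ge\theta\omega_i/2$ for all large times, which is impossible. Thus all these cells belong to $S_i$, and $\xi\ge M\xi-\theta$. Since $\theta$ is arbitrary, $M\xi\le\xi$.
\end{proof}

\begin{corollary}\label{cor:dich}
Let $M$ be strictly positive, i.e., $M\xi>0$ on $\Gamma$ for every non-zero $\xi\ge0$. Then the pattern is nonlinearly stable if $r(M)<1$ and nonlinearly unstable if $r(M)>1$. If $\Gamma$ is a single point and $M=\kappa\in\mathbb R$, the pattern is stable for $\kappa<1$ and unstable for $\kappa>1$.
\end{corollary}

\begin{proof}
If $r(M)<1$, take $\xi_0=(I-M)^{-1}1$. If $M\xi\le\xi$ for a non-zero $\xi\ge0$, then the positive continuous function $M\xi$ satisfies $M(M\xi)\le M\xi$, so that $r(M)\le1$. In the scalar case take $\xi_0=1$.
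\end{proof}

\section{Pattern selection}\label{sec:sel}

\subsection{Selected patterns jump at folds}\label{sec:nec}

In this subsection, $(\ou,\ov)$ is an arbitrary bounded steady state. A vector is a \emph{cluster value} of $\ou$ at $x_0$ if it belongs to the essential range of $\ou$ on every neighborhood of $x_0$. Cluster values are equilibria of $\bF(\cdot,x_0)$. Unless $\ou$ agrees almost everywhere with a continuous function, some point has more than one cluster value.

\begin{theorem}\label{thm:nec}
Let $\ou$ have more than one cluster value at $x_0\in\oO$. Assume that $\bF(\cdot,x_0)$ has a strict Lyapunov function and finitely many equilibria, each of which is a sink, is a fold, or has an eigenvalue with positive real part. If the steady state is selected, then the cluster values at $x_0$ are exactly a fold and its target. In particular, $0\in\sigma(\bA)\subset\sigma(\bL)$.
\end{theorem}

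\begin{proof}
For data in the basin, $\bu(x_0,\cdot)$ is a bounded solution of an asymptotically autonomous ODE. Its limit set is connected and chain recurrent for $\bF(\cdot,x_0)$ \cite{MST}. By the hypotheses, this set is a single equilibrium $\ba$.

\emph{Step 1: linearly unstable limits occur only for a meagre set of data.} Let $\ba$ have an eigenvalue with positive real part. Choose $\gamma>0$ below this real part and different from the real parts of all eigenvalues. The Lyapunov equation for $\nabla_\bu\bF(\ba,x_0)-\gamma I$ provides a quadratic form $Q$, positive somewhere, and $\rho>0$ with the following property. For two solutions $\bu_1,\bu_2$ of the cell equation, driven by the same $\bv$,
\begin{equation}\label{cone}
\tfrac{\mathrm d}{\mathrm dt}Q(\bu_1-\bu_2)\ge2\gamma\,Q(\bu_1-\bu_2)\quad\text{as long as }|\bu_1-\ba|,\ |\bu_2-\ba|,\ |\bv-\ov(x_0)|\le\rho .
\end{equation}
For $l\in\mathbb N$, let $\mathcal F_l$ be the set of continuous data whose solution is global, is bounded by $l$, and satisfies $|\bu(x_0,t)-\ba|\le\rho$ and $|\bv(x_0,t)-\ov(x_0)|\le\rho$ for $t\ge l$. These sets are closed, and they cover the data in question.

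Suppose that $(\bu^0,\bv^0)$ is an interior point of $\mathcal F_l$, with solution $(\bu,\bv)$. Take continuous functions $0\le\chi_i\le1$ with $\chi_i(x_0)=1$ whose supports shrink to $x_0$. For small $\mathbf c\in\mathbb R^m$, the data $(\bu^0+\chi_i\mathbf c,\bv^0)$ lie in $\mathcal F_l$. By (D), their diffusing components converge uniformly to $\bv$ on bounded time intervals. Hence the solution of the cell equation driven by $\bv(x_0,\cdot)$ and starting at $\bu^0(x_0)+\mathbf c$ stays within $\rho$ of $\ba$ for $t\ge l$. At time $l$ these solutions fill an open set. For two of them, $Q(\bu_1-\bu_2)>0$ at this time, and \eqref{cone} makes their difference unbounded. This contradiction shows that $\mathcal F_l$ is nowhere dense.

\emph{Step 2.} Since the basin is not meagre, it contains data for which $\ba$ is a sink or a fold. At a large time $t_\ast$, all cells in some neighborhood of $x_0$ are close to $\ba$, and $\|\bw\|$ is small from then on. If $\ba$ is a sink, these cells stay close to $\ba$. Then $\ba$ is the only cluster value, contrary to the hypothesis. Thus $\ba$ is a fold. By Lemma \ref{lem:cell} with $\Gamma=\{x_0\}$ and small $y_0$ and $\omega$, each of these cells either stays close to $\ba$ or ends up close to the target. The equilibria are isolated, so there are no other cluster values, and both must occur. Consequently, $\bA(x)$ has eigenvalues arbitrarily close to zero on sets of positive measure.
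\end{proof}

For $m=1$, a primitive of $-\bF$ is a strict Lyapunov function. The hypotheses hold at every point for the hysteresis model and, if $\overline v\ge0$, for the DDI-hysteresis model of \cite[Section 4]{KMM}. Indeed, in both cases there are at most three equilibria, and a multiple one is a double root whose outgoing orbit ends in a sink. There is no conflict with \cite[Theorem 3.3]{KMM}, because a small uniform neighborhood of a discontinuous pattern contains no continuous function.

\subsection{Self-similar profiles}

We return to fold patterns. Suppose that $\bb\cdot\bw=-q(t)/t^2$ near a point of $\Gamma$. The substitution $y=-\dot\psi/\psi$ turns $\dot y=y^2+\mu-q/t^2$ into $-\ddot\psi+q t^{-2}\psi=\mu\psi$, and switching corresponds to a zero of $\psi$. The front is thus located at a principal Dirichlet eigenvalue. For $q\in L^\infty(0,1)$ with $\operatorname{ess\,inf}q>-1/4$, we set
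\[
\Lambda[q]=\inf\Big\{\int_0^1\psi'^2+q\,\frac{\psi^2}{s^2}\dd s\ :\ \psi\in H^1_0(0,1),\ \|\psi\|_{L^2}=1\Big\}.
\]
By Hardy's inequality, the form is equivalent to the squared norm of $H^1_0$, and $\Lambda[q]>0$ is a simple isolated eigenvalue. For constant $q$ we write $\Lambda(q)$. Then $\Lambda(q)=j_\nu^2$ with $\nu=\sqrt{q+1/4}$, and the normalized eigenfunction $\psi_q$ is a multiple of $\sqrt s\,J_\nu(j_\nu s)$.

The functional $\Lambda$ is weak-$\ast$ sequentially continuous on each set $\{q_1\le q\le q_2\}$ with $q_1>-1/4$. It is upper semicontinuous as an infimum of continuous functions. For lower semicontinuity, note that the minimizers are bounded in $H^1_0$, and split the form into $\int\psi'^2-\psi^2/(4s^2)$ and $\int(q+\frac14)\psi^2/s^2$. The first part is a non-negative quadratic form, hence weakly lower semicontinuous. The second has a non-negative integrand and converges on each interval $(s_0,1)$.

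\begin{definition}
A \emph{profile} is a function $\varphi\in C(\Gamma)$ with $M\varphi>-1/4$ and $\varphi=\Lambda(M\varphi)$ pointwise. It is \emph{linearly stable} if $I-M\beta_\lambda$ is invertible on $C(\Gamma)$ for $\re\lambda\ge0$, where $\beta_\lambda$ denotes multiplication by
\[
\beta_\lambda(\zeta)=\int_0^1\psi_{M\varphi(\zeta)}(s)^2s^{\lambda-2}\dd s .
\]
\end{definition}

\begin{proposition}\label{prop:prof}
A linearly stable profile exists in each of the following cases:
\begin{itemize}
\item[(i)] $M\ge0$ and $r(M)<1$;
\item[(ii)] $\Gamma$ is a single point and $M=\kappa$ satisfies $-1/(4j_0^2)<\kappa<1$.
\end{itemize}
For a single point and any other $\kappa$, there is no profile.
\end{proposition}

\begin{proof}
(i) The function $\Lambda(q)$ is increasing and concave, and $\Lambda(0)=\pi^2$. Test functions supported near $s=1$ give $\Lambda(q)\le(1+\eps)q+C_\eps$ for $q\ge0$. Hence the iterates of $\varphi\mapsto\Lambda(M\varphi)$ starting at zero increase, and they are bounded by $(I-(1+\eps)M)^{-1}C_\eps$ for small $\eps$. Since $M$ turns bounded pointwise convergence into uniform convergence, they converge to a profile. We have $\beta_0=\Lambda'(M\varphi)$, so concavity gives $\beta_0M\varphi\le\varphi-\pi^2$. Thus $r(\beta_0M)<1$. As $|\beta_\lambda|\le\beta_0$, also $r(M\beta_\lambda)=r(\beta_\lambda M)<1$.

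(ii) Profiles correspond to solutions $q>-1/4$ of $q/\Lambda(q)=\kappa$. We have $\Lambda(q)\downarrow j_0^2$ as $q\downarrow-1/4$, $\Lambda(q)>q$, and $\Lambda(q)/q\to1$ as $q\to\infty$. Therefore the range of $q/\Lambda(q)$ is the stated interval. By (i), it remains to check stability for $\kappa<0$, where $0<\nu<1/2$.

Write $\psi_q^2=c_\nu s^{2\nu+1}h^2$, where $h(0)=1$, $h(1)=0$ and $-(s^{2\nu+1}h')'=j_\nu^2s^{2\nu+1}h$. Then $h$ decreases, and $h\ge1-As^2$ with $A=j_\nu^2/(4\nu+4)\ge1$. The Rayleigh quotient of $1-s^2$ gives $A\le(\nu+3)/2\le7/4$. The normalization of $\psi_q$ gives $c_\nu\le A^{\nu+1}(\nu+1)(\nu+2)(\nu+3)$. Since $|\kappa|\le1/(4j_\nu^2)$,
\[
|\kappa|c_\nu\le A^\nu(\nu+2)(\nu+3)/16<3/4 .
\]
Suppose that $\kappa\beta_\lambda=1$ with $\re\lambda\ge0$. Then $z=\lambda+2\nu$ is not real, and integration by parts gives $z=\kappa c_\nu\int_0^1s^z\dd(-h^2)$. Taking imaginary parts and using $|\operatorname{Im}s^z|\le|\operatorname{Im}z||\log s|$, we obtain the contradiction
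\[
1\le\frac34\int_0^1\frac{1-h^2}{s}\dd s\le\frac34\int_0^1\frac{\min\{1,2As^2\}}{s}\dd s=\frac38(1+\log2A)<1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:liou}
Let $\varphi$ be a linearly stable profile. There is $\delta_0>0$ such that $q\equiv M\varphi$ is the only continuous function on $\Gamma\times(0,1]$ with $|q-M\varphi|\le\delta_0$ and
\begin{equation}\label{limit}
q(\cdot,s)=M\Phi_s,\qquad \Phi_s(\zeta):=\Lambda[q(\zeta,s\,\cdot)],\qquad 0<s\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=q-M\varphi$. By Hardy's inequality, $\rho/s^2$ is a form-bounded perturbation with bound $C\|\rho\|$. Perturbation theory of a simple eigenvalue \cite[Ch.~VII, \S4]{Kato} gives, uniformly in $s$,
\[
\rho(\cdot,s)=M\int_0^1\psi_{M\varphi}(s')^2s'^{-2}\rho(\cdot,ss')\dd s'+O(\|\rho\|^2).
\]
In the variable $\log s\in(-\infty,0]$ this is a convolution equation with kernel $\tau\mapsto M\psi_{M\varphi}(\e^{-\tau})^2\e^\tau$. The kernel decays exponentially, because $\psi_q^2\le Cs^{2\nu+1}$, and its Laplace transform is $M\beta_\lambda$. The Paley--Wiener lemma yields $\|\rho\|\le C\|\rho\|^2$.
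\end{proof}

\subsection{Convergence to fold patterns}

\begin{theorem}\label{thm:sel}
Let a fold pattern satisfy Assumption \ref{ass:spec} and have a linearly stable profile $\varphi$. Then its basin contains a non-empty open subset of $C(\oO)^{m+k}$. Every solution starting in this subset satisfies, as $t\to\infty$,
\begin{itemize}
\item[(i)] $t^2(\bv(t)-\ov)\to-G\varphi$ uniformly on $\oO$;
\item[(ii)] $ct^{-2}\le\|\bu(t)-\ou\|_{L^1}\le Ct^{-2}$;
\item[(iii)] if $x\in\Omega_+$ tends to $\zeta\in\Gamma$ and $t^2a(\zeta)\operatorname{dist}(x,\Gamma)\to\ell$, then $\bu(x,t)\to\bu_-(\zeta)$ for $\ell<\varphi(\zeta)$, and $\bu(x,t)\to\bu_+(\zeta)$ for $\ell>\varphi(\zeta)$.
\end{itemize}
\end{theorem}

We prepare the initial data by driving the cells for a long time with the expected signal. Set
\[
\bW_\infty=-G\varphi,\qquad K=\|\bW_\infty\|+1,\qquad \omega=K/t^2 .
\]
Fix $p>1/2$ and $\gamma>0$ with $p^2-p+2\gamma<\min M\varphi$. Choose $\delta\in(0,1)$ and $\eta_1<\eta_0$ so small that $\|\bb\|\delta\le\delta_0$ and
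\begin{equation}\label{qlow}
-\bb\cdot\bW\ge p^2-p+\gamma\quad\text{on }N_{\eta_1}\qquad\text{whenever }\|\bW-\bW_\infty\|\le\delta .
\end{equation}
The number $\eta_1$ is decreased once more in the next proof.

Let $\bu^\circ$ be any continuous function which equals $\bu_f-\frac12y_0\be$ on $N_{\eta_1}$ and for which $\bu^\circ(x)$ is attracted to $\ou(x)$ by the frozen kinetics for all $x\notin\Gamma$. Such a function exists. Indeed, by Lemma \ref{lem:cell} with $\bw=\mathbf 0$, the point $\bu_f-\frac12y_0\be$ is attracted to $\ou(x)$ for all $x\in N\setminus\Gamma$. We let it flow for a time that increases continuously from $0$ at $|\mu|=\eta_1$ to $\infty$ at $|\mu|=(\eta_0+\eta_1)/2$, and set $\bu^\circ=\ou$ beyond this level.

Given $t_\ast$ and an open ball $\mathcal U\subset C(\oO)^m$ around $\bu^\circ$, we call $(\bu,\bw)$ \emph{admissible} on $[t_\ast,t_1]$ if $\bw$ is piecewise continuous, $\bW:=t^2\bw$ satisfies $\|\bW-\bW_\infty\|\le\delta$, $\partial_t\bu=\bff(\bu,\ov+\bw,x)$, and $\bu(t_\ast)\in\mathcal U$. We put $\bW=\bW_\infty$ for $t<t_\ast$.

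\begin{lemma}\label{lem:adm}
For large $t_\ast$ and a small ball $\mathcal U$, the following statements hold.
\begin{itemize}
\item[(i)] All admissible pairs satisfy \eqref{outer} with the same $C_0$ and $R$, where $R$ may be taken arbitrarily large. Cells in $N_{\eta_1}$ do not switch as long as $\mu t^2\le\gamma/4$.
\item[(ii)] Let $(\bu_i,\bw_i)$ be admissible up to times $t_i\to\infty$. Suppose that $x_i\to\zeta\in\Gamma$, $t_i^2\mu(x_i)\to\ell$, and $-\bb\cdot\bW_i(x_i,t_i\,\cdot)\to q$ weak-$\ast$ in $L^\infty(0,1)$. Then $\bu_i(x_i,t_i)$ tends to $\bu_-(\zeta)$ if $\ell<\Lambda[q]$, and to $\bu_+(\zeta)$ if $\ell>\Lambda[q]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By compactness, the cells outside $N_{\eta_1}$ enter a small neighborhood of their sinks within a bounded time, and they satisfy $|\bu-\ou|\le C\omega$. Here and below, constants may depend on $t_\ast$. To the cells in $N_{\eta_1}$ we apply Lemma \ref{lem:cell}. Before switching,
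\begin{equation}\label{barrier}
y\ge-Y/t-2|\mu|^{1/2},\qquad\text{and}\qquad y\le-p/t\quad\text{as long as }\mu t^2\le\gamma/4 .
\end{equation}
For large $Y$, the lower bound holds initially and is a strict subsolution of $\dot y\ge\frac34y^2-\frac54|\mu|-C\omega$. The upper bound also holds initially. At a time of equality, \eqref{ric} and \eqref{qlow} give
\[
t^2\tfrac{\mathrm d}{\mathrm dt}(y+p/t)\le-\gamma+\mu t^2+C\Theta^{1/2}(p^2+K+|\mu|t^2),\qquad \Theta=(p^2+K)t^{-2}+|\mu| ,
\]
with $C$ independent of $t_\ast$. The right-hand side is negative if $\eta_1$ and $1/t_\ast$ are small.

Let $\mu<0$ and $t_\mu=\max\{t_\ast,(K/|\mu|)^{1/2}\}\le C|\mu|^{-1/2}$. By \eqref{barrier}, $y\le0$ for all times, and $|\bu-\ou|\le C|\mu|^{1/2}$ at time $t_\mu$. Lemma \ref{lem:cell} (iii) yields $|\bu-\ou|\le Ct^{-2}|\mu|^{-1/2}$ for $t\ge t_\mu$.

Let $\mu>0$. Once $\mu\ge C\omega$, we have $\dot y\ge(y^2+\mu)/2$, so the cell switches at a time $T\le C\mu^{-1/2}$. If $\mu\ge R\omega(t)$ with $R$ large, then $T\le t/2$, and Lemma \ref{lem:cell} (ii) gives $|\bu-\ou|\le C\omega$.

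(ii) Set $Y_i(s)=t_iy_i(x_i,t_is)$. By \eqref{barrier}, these functions are bounded on compact subsets of some interval $(0,s_0]$. While $Y_i$ is bounded, the rescaled error in \eqref{ric} is $O(1/t_i)$, locally uniformly in $s>0$. Hence a subsequence converges to a solution of $Y'_\infty=Y_\infty^2+\ell-q/s^2$, locally uniformly on its maximal interval of existence in $(0,1]$. Moreover, $-C/s\le Y_\infty\le-p/s$ near zero. The function $\psi=\exp(-\int_{s_0}^sY_\infty)$ extends to a solution of
\[
-\psi''+qs^{-2}\psi=\ell\psi\quad\text{on }(0,1],\qquad \psi=O(s^p),\quad\psi'=O(s^{p-1}).
\]
Since $p>1/2$, it lies in $H^1$, and $\psi\psi'\to0$ as $s\to0$.

If $\psi$ has a zero in $(0,1]$, its restriction up to the first zero is a test function with Rayleigh quotient $\ell$, so that $\ell\ge\Lambda[q]$. If $\psi>0$ on $(0,1)$, completing the square gives $\int\phi'^2+(qs^{-2}-\ell)\phi^2=\int(\phi'+Y_\infty\phi)^2\ge0$ for $\phi\in C_c^\infty(0,1)$, so that $\ell\le\Lambda[q]$.

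Thus, for $\ell<\Lambda[q]$, the sequence $Y_i(1)$ is bounded and $\bu_i(x_i,t_i)\to\bu_-(\zeta)$. For $\ell>\Lambda[q]$, the function $Y_\infty$ tends to $+\infty$ at some $s^\ast<1$. Once $Y_i$ is large, it satisfies $Y_i'\ge Y_i^2/2$ until the cell switches. Therefore the switch occurs before $t_i(1+s^\ast)/2$, and Lemma \ref{lem:cell} (ii) gives $\bu_i(x_i,t_i)\to\bu_+(\zeta)$. The limits do not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sel}]
Fix $R$ so large that $RK$ exceeds all values of $\Lambda$ that occur below.

\emph{Step 1: the layer source.} Let $(\bu_i,\bw_i)$ be admissible up to $t_i\to\infty$. Suppose that $-\bb\cdot\bW_i(x_i,t_i\,\cdot)\to q(\zeta,\cdot)$ weak-$\ast$ whenever $x_i\to\zeta\in\Gamma$, and put $\Phi(\zeta)=\Lambda[q(\zeta,\cdot)]$. Fix $s\ge0$. In the coordinates $(\zeta,\ell)$ with $\ell=t_i^2\mu$, Lemma \ref{lem:adm} (ii) shows that $\bh_i(t_i-s)$ converges almost everywhere to $-[\bg]\one_{\{0<\ell<\Phi(\zeta)\}}$. Hence
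\[
t_i^2\bh_i(t_i-s)\rightharpoonup-\cJ\Phi,\qquad\text{and}\qquad\limsup_{i\to\infty}t_i^2\|\br_{\eta,i}(t_i-s)\|_\ast\le C\sqrt\eta
\]
by \eqref{rem}. Both sequences are bounded in $\cM$ by $C_\eta(1+s)^2$. Dominated convergence and Lemma \ref{lem:res} give, for $P=E$ and for $P=P_\eta$,
\begin{equation}\label{source}
\limsup_{i\to\infty}\big\|t_i^2\big(P\ast(\bh_i+\br_{\eta,i})\big)(t_i)+\widehat P(0)\cJ\Phi\big\|\le C\sqrt\eta .
\end{equation}

\emph{Step 2: the initial data.} First take $\bw=\bW_\infty/t^2$ for all $t\ge t_\ast$, so that $\Phi=\varphi$. We have $(I-\widehat\cK_0(0))\bW_\infty=-\widehat E(0)\cJ\varphi$. Thus the first identity in \eqref{volt}, together with \eqref{Keta} and \eqref{source}, shows that $t^2\|\bd(t)\|\to0$, uniformly in $\bu(t_\ast)\in\mathcal U$.

Now let $t_0>\max\{t_\ast,2/\delta\}$. We use this signal on $[t_\ast,t_0)$ only. At time $t_0$ we choose any $\bw(t_0)\in X$ with $\|t_0^2\bw(t_0)-\bW_\infty\|<1/t_0$, and for $t\ge t_0$ we let $(\bu,\ov+\bw)$ solve \eqref{sys}. We call such a pair a \emph{trajectory}. The flow of an ODE in $C(\oO)^m$ is an open map, so the values of trajectories at time $t_0$ form a non-empty open subset of $C(\oO)^{m+k}$. For $t\ge t_0$ we have $\|\bd(t)\|\le\e^{-(t-t_0)}\|\bd(t_0)\|$. Distinguishing the cases $t_0\ge t/2$ and $t_0<t/2$, we obtain
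\begin{equation}\label{defect}
t^2\|\bd(t)\|\le\epsilon(t)\qquad(t\ge t_\ast),
\end{equation}
with a bounded function $\epsilon(t)\to0$ that depends neither on $t_0$ nor on the trajectory.

\emph{Step 3: a scaling limit.} Consider trajectories, with arbitrary $t_0$, which are admissible up to times $t_i\to\infty$. We claim that $\bW_i(t_i)\to\bW_\infty$ in $X$.

By \eqref{outer} and \eqref{coarea}, the function convolved with $E$ in the definition of $\bd$ has norm at most $C/t^2$ in $\cM$. By \eqref{heat}, compactness of $E(s)$ and \eqref{defect}, $\bW_i(t)$ lies within $\epsilon(t)$ of a fixed compact subset of $X$. We regard $x\mapsto\bW_i(x,t_i\,\cdot)$ as maps into a ball of $L^\infty(0,1)^k$, with a metric for the weak-$\ast$ topology. These maps are asymptotically equicontinuous, so a subsequence converges uniformly to a continuous map $x\mapsto\bW(x,\cdot)$.

Let $q=-\bb\cdot\bW$ on $\Gamma$, and define $\Phi_s$ as in \eqref{limit}. By weak-$\ast$ continuity of $\Lambda$, the function $\Phi_s(\zeta)$ is continuous in $(\zeta,s)$. For each $s\in(0,1]$, we apply Step 1 at the times $st_i$. The second identity in \eqref{volt}, together with \eqref{source}, \eqref{defect} and $\eta\to0$, gives
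\[
\bW_i(st_i)\to-G\Phi_s\quad\text{in }X .
\]
Therefore $q$ has the continuous representative $M\Phi_s$, which solves \eqref{limit}. Lemma \ref{lem:liou} yields $q\equiv M\varphi$ and $\Phi_1=\varphi$. This proves the claim.

\emph{Step 4: conclusion.} By Step 3, there is a time $\overline t$, independent of $t_0$, such that every trajectory admissible up to a time $t\ge\overline t$ satisfies $\|\bW(t)-\bW_\infty\|\le\delta/2$. Fix $t_0>\overline t$. Admissible trajectories are bounded, so by continuity every trajectory is global and admissible for all times. Step 3 then gives (i), and Lemma \ref{lem:adm} (ii) gives (iii). The upper bound in (ii) follows from \eqref{outer}. The lower bound holds because the cells with $0<\mu t^2\le\gamma/4$ have not switched. Shifting time by $t_0$ does not affect these statements.
\end{proof}

\begin{remark}
Several cases are left open. We do not treat $r(M)=1$, interfaces meeting $\partial\Omega$, or a failure of the transversality condition in Definition \ref{def:fold}. For $M$ without a sign, the criteria of Theorems \ref{thm:stab} and \ref{thm:instab} need not be complementary. We also do not prove that a stable profile is necessary for selection.
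\end{remark}

\section{Applications}\label{sec:appl}

Let $p$ now denote the cubic polynomial of the hysteresis model \cite{KMCT}, \cite[Section 4.1]{KMM}. It satisfies $p(0)=0$ and $p>0$ on $(0,\infty)$, and it has a local maximum at $u_H>0$ and a local minimum at $u_T>u_H$. Let $v_H=p(u_H)$, let $u_+>u_T$ be the other solution of $p(u)=v_H$, and let $h(v)$ be the smallest solution of $p(u)=v$. For the kinetics $v_H-p(u)$, the point $u_H$ is a fold with target $u_+$, and $\be^\ast=b:=|p''(u_H)|/2$. In both examples $\Omega=(0,1)$.

\subsection{Hysteresis model}

We add a morphogen source of strength $\theta>0$ and shape $S\in C^3([0,1])$, $S>0$:
\begin{equation}\label{hyst}
u_t=v-p(u),\qquad v_t=Dv_{xx}+\alpha u-\beta v+\theta S(x),\qquad \alpha,\beta,D>0 .
\end{equation}
The system is cooperative and has large constant supersolutions $(u,p(u))$. Hence the solution $(U,V)$ starting at $(0,0)$ increases to a steady state $(\overline u,\overline v)=(\overline u_\theta,\overline v_\theta)$. Here $\overline v>0$, and $\overline u=h(\overline v)$ because $U$ cannot cross a root of $p(u)=\overline v(x)$. The next theorem shows that the critical case is the typical one for discontinuous patterns formed in this way.

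\begin{theorem}[Patterns developing from rest]\label{thm:hyst}
For almost every $\theta>0$, one of the following alternatives holds.
\begin{itemize}
\item[(i)] The function $\overline u$ is continuous, and $s(\bL)<0$.
\item[(ii)] The steady state is a fold pattern which satisfies Assumption \ref{ass:spec}, with $M$ strictly positive and $r(M)<1$. It is nonlinearly stable and selected. The conclusions of Theorem \ref{thm:sel} hold for all continuous data with $0\le u^0<\overline u$ and $0\le v^0<\overline v$.
\end{itemize}
\end{theorem}

\begin{proof}
We use monotonicity in the parameter, in the spirit of Struwe \cite{Struwe}. By comparison, $\overline u_\theta$ is non-decreasing in $\theta$. Fix a point at which $\theta\mapsto\int_0^1\overline u_\theta$ is differentiable. The operator $\cG=(\beta-D\partial_x^2)^{-1}$ has a positive Lipschitz kernel, and $\overline v_\theta=\cG(\alpha\overline u_\theta+\theta S)$. Hence $\overline v_{\theta'}-\overline v_{\theta''}\ge c(\theta'-\theta'')$ for $\theta'>\theta''$. On the set $\{|\overline v-v_H|<c\eps\}$ we therefore have $\overline u_{\theta+\eps}-\overline u_{\theta-\eps}\ge u_+-u_H$, so this set has measure $O(\eps)$. As $\overline v\in C^1$, it follows that $\overline v'\ne0$ on $\Gamma=\{\overline v=v_H\}$. Thus $\Gamma$ is a finite subset of $(0,1)$. If it is not empty, the steady state is a fold pattern with $a=b|\overline v'|$ and $[g]=\alpha(u_+-u_H)$.

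The functions $z_\eps=(\overline v_{\theta+\eps}-\overline v)/\eps\ge c$ are uniformly bounded and Lipschitz continuous. Along a sequence $\eps\downarrow0$, they converge uniformly to a function $z>0$. The non-negative functions $(\overline u_{\theta+\eps}-\overline u)/\eps$ converge to $z/p'(\overline u)$ locally uniformly off $\Gamma$. Near $\zeta\in\Gamma$, they are at least $(u_+-u_H)/\eps$ on a set of length $(\eps+o(\eps))z(\zeta)/|\overline v'(\zeta)|$. With the positive operator $T_0w=\cG(\alpha w/p'(\overline u))$ on $C([0,1])$, we obtain
\begin{equation}\label{super}
z\ge T_0z+\cG\cJ(bz|_\Gamma)+\cG S .
\end{equation}
Since $\cG S>0$, this gives $r(T_0)<1$. A solution of the problem in Assumption \ref{ass:spec} satisfies
\[
|w|=\Big|(\lambda+\beta-D\partial_x^2)^{-1}\frac{\alpha w}{\lambda+p'(\overline u)}\Big|\le T_0|w| ,
\]
and hence vanishes. If $\Gamma=\emptyset$, then $\overline u$ is continuous and $p'(\overline u)\ge c$. So the closed set $\sigma(\bL)$ does not meet $\{\re\lambda\ge0\}$. Since $\bL$ generates an analytic semigroup \cite[Lemma 2.1]{KMM}, alternative (i) holds.

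If $\Gamma\neq\emptyset$, then $G=(I-T_0)^{-1}\cG\cJ$ is strictly positive, and \eqref{super} implies $M(bz|_\Gamma)<bz|_\Gamma$. Thus $r(M)<1$, and Corollary \ref{cor:dich}, Proposition \ref{prop:prof} and Theorem \ref{thm:sel} apply.

It remains to enlarge the set of data. Let $0\le u^0<\overline u$ and $0\le v^0<\overline v$ be continuous. By compactness of $[0,1]$, these data lie below $(U,V)(T)$ for some $T$. The solution therefore lies between $(U,V)(t)$ and $(U,V)(t+T)$. Consequently, any such solution is enclosed between two time shifts of any other, and it suffices to find one that obeys Theorem \ref{thm:sel}. In the proof of that theorem we may choose $0\le u^\circ<\overline u$. For large $t_\ast$, the driving signal satisfies $0<\overline v-G\varphi/t^2<\overline v$. The driven cells then remain in $[0,\overline u)$, which provides the required data at time $t_0$.
\end{proof}

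If $S$ is not constant and $\alpha$ is small, then $\overline v=\theta\cG S+O(\alpha)$ crosses $v_H$ for an interval of values of $\theta$. So alternative (ii) occurs on a set of positive measure. For a single jump at $\zeta$, the distance of the front from its final position is asymptotic to
\[
\frac{2j_\nu^2}{|p''(u_H)|\,|\overline v'(\zeta)|}\,\frac1{t^2},\qquad\text{where}\quad\nu^2-\tfrac14=\kappa j_\nu^2 .
\]
Without feedback, we would have $\kappa=0$ and $j_\nu=\pi$. As $\kappa\uparrow1$, the constant diverges.

\subsection{Activator-inhibitor model}

Selection does not require an external gradient. Let $\chi$ be smooth with $\chi=0$ on $(-\infty,u_H]$ and $\chi=1$ on $[u_T,\infty)$. We consider the homogeneous system
\begin{equation}\label{ai}
u_t=v_H+v_1-v_2-p(u),\qquad \partial_tv_i=D_i\partial_x^2v_i-v_i+\chi(u),\quad i=1,2 .
\end{equation}

\begin{theorem}[Selection in a homogeneous medium]
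For all $0<D_1<D_2$, system \eqref{ai} has a fold pattern with $\Gamma=\{1/2\}$ and $0<\kappa<1$. It is nonlinearly stable, and it attracts an open set of continuous data at the rate $t^{-2}$.
\end{theorem}

\begin{proof}
Let $k_i=D_i^{-1/2}$. The Neumann problem $-D_i\overline v_i''+\overline v_i=\one_{[0,1/2)}$ has the solution
\[
\overline v_i(x)=1-\frac{\cosh k_ix}{2\cosh(k_i/2)}\quad(x\le\tfrac12),\qquad \overline v_i(1-x)=1-\overline v_i(x).
\]
Since $k_1>k_2$, the difference $\overline v_1-\overline v_2$ is positive for $x<1/2$ and negative for $x>1/2$. We set $\overline u=h(v_H+\overline v_1-\overline v_2)$. Then $\chi(\overline u)=\one_{[0,1/2)}$ and $|\overline v_i'(1/2)|=\frac{k_i}2\tanh\frac{k_i}2$, so this is a fold pattern. Assumption \ref{ass:spec} holds because $\bC=\mathbf 0$ and $\bD=-I$. The Green function of $1-D_i\partial_x^2$ equals $\frac{k_i}2\coth\frac{k_i}2$ at $(1/2,1/2)$. Hence
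\[
\kappa=\frac{k_1\coth(k_1/2)-k_2\coth(k_2/2)}{k_1\tanh(k_1/2)-k_2\tanh(k_2/2)} .
\]
Numerator and denominator are positive, and their difference is $2k_1/\sinh k_1-2k_2/\sinh k_2<0$. We apply Corollary \ref{cor:dich}, Proposition \ref{prop:prof} and Theorem \ref{thm:sel}.
\end{proof}

If the inhibitor $v_2$ is replaced by the constant $1/2$, the same calculation gives $\kappa=\coth^2(k_1/2)>1$. That pattern is unstable, although again $s(\bL)=0$ and Assumption \ref{ass:spec} holds.

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section{Passage of a cell through a fold}

Let $\Gamma\subset\oO$ be compact. Let $\bu_\pm$ be continuous on $\Gamma$, with $\bu_-(\zeta)$ a fold with target $\bu_+(\zeta)$. We need the cases where $\Gamma$ is the interface of a fold pattern or a single point.

Near $(\bu_-(\zeta),\zeta)$, the matrix $\nabla_\bu\bF$ has a simple eigenvalue $\lambda_0$ close to zero, with eigenvectors normalized by \eqref{normal}. At the fold, $\partial_\be\lambda_0=2$, so the $\bu$-derivative of $\bF-(\be^\ast\cdot\bF)\be+\lambda_0\be$ is invertible. The implicit function theorem gives $C^1$ functions $\bu_f,\be,\be^\ast,\mu$ near $\Gamma$ such that
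\[
\bF(\bu_f(x),x)=\mu(x)\be(x),\qquad\lambda_0(\bu_f(x),x)=0 .
\]
On $\Gamma$ we have $\bu_f=\bu_-$, $\mu=0$ and $\nabla\mu=(\nabla_x\bF)^T\be^\ast$. The sink $\bu_+$ extends to a neighborhood of $\Gamma$ as well. We evaluate $\bb$ at $(\bu_f,\ov,x)$.

Write $\bu=\bu_f+y\be+\bz$ with $\be^\ast\cdot\bz=0$. We measure $\bz$ in the equivalent norm $(\int_0^\infty|\e^{t\nabla_\bu\bF}\bz|^2\dd t)^{1/2}$. For small $y,\bz,\bw$, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{split}
\dot y&=y^2+\mu+\bb\cdot\bw+O\big(|y|^3+(|y|+|\bz|+|\bw|)(|\bz|+|\bw|)\big),\\
\tfrac{\mathrm d}{\mathrm dt}|\bz|&\le-c_0|\bz|+C_3(y^2+|\bw|).
\end{split}
\end{equation}
Put $C_1=2C_3/c_0$.

For a fold pattern and $x\in\Omega_-$ near $\Gamma$, the coordinates of the equilibrium $\ou(x)$ satisfy $|\overline\bz|\le C_1\overline y^2/2$ and $\mu=-\overline y^2+O(\overline y^3)$. Its eigenvalue $2\overline y+O(\overline y^2)$ is negative. Hence
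\[
\mu<0,\qquad\overline y=-|\mu|^{1/2}+O(\mu),\qquad|\overline\bz|\le\tfrac34C_1|\mu| .
\]
Since $\mu$ changes sign across $\Gamma$, it is positive in $\Omega_+$ near $\Gamma$. There we have $\ou=\bu_+$.

\begin{lemma}\label{lem:cell}
For every small $y_0>0$ there are a neighborhood $N$ of $\Gamma$ and $\omega_0>0$ with the following property. Let $x\in N$, and let $0<\omega(t)\le\omega_0$ satisfy $-\omega_0\omega\le\dot\omega\le0$. Let $\dot\bu=\bff(\bu,\ov(x)+\bw,x)$ for $t\ge t_\ast$, with $|\bw|\le\omega$. Set $\Theta=y^2+|\mu|+\omega$, and assume that $|y|<y_0$ and $|\bz|\le C_1\Theta$ at time $t_\ast$. Let $T\le\infty$ be the first time at which $y=y_0$.
\begin{itemize}
\item[(i)] For $t<T$ we have $|y|<y_0$, $|\bz|\le C_1\Theta$, and
\begin{equation}\label{ric}
|\dot y-y^2-\mu-\bb\cdot\bw|\le C\Theta^{3/2}\le\Theta/4 .
\end{equation}
\item[(ii)] For $t\ge T$ we have $|\bu-\bu_+(x)|\le C(\e^{-c(t-T)}+\omega)$.
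\item[(iii)] For a fold pattern and $x\in\Omega_-$, estimate \eqref{expA} holds. If $t<T$, and if $y\le0$ and $\omega\le|\mu|$ on $[s,t]$, then
\[
|\bu(t)-\ou|\le C\e^{-c|\mu|^{1/2}(t-s)}|\bu(s)-\ou|+C\int_s^t\e^{-c|\mu|^{1/2}(t-\tau)}\omega(\tau)\dd\tau .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $|y|\le y_1$, where $y_1$, $N$ and $\omega_0$ are small. As long as $|\bz|\le C_1\Theta$, estimate \eqref{ric} follows from \eqref{taylor}, and $|\dot\Theta|\le(Cy_1+\omega_0)\Theta$. When $|\bz|=C_1\Theta$,
\[
\tfrac{\mathrm d}{\mathrm dt}(|\bz|-C_1\Theta)\le C_1\big(-c_0/2+Cy_1+\omega_0\big)\Theta<0 .
\]
So the bound on $\bz$ persists while $|y|\le y_1$. Given $y_0<y_1$, we shrink $N$ and $\omega_0$ until $|\mu|+\omega$ is small compared with $y_0^2$. Then $\dot y>0$ at $y=-y_0$.

(ii) We first show that, for small $y_0$ and all $\zeta\in\Gamma$, the set $\{y=y_0,\ |\bz|\le2C_1y_0^2\}$ is attracted to $\bu_+(\zeta)$ by $\bF(\cdot,\zeta)$. Apply the previous step with $\mu=0$, $\bw=\mathbf 0$ and $\omega=y_0^2$. An orbit starting in this set satisfies $|\bz|\le2C_1y^2$ and $y^2/2\le\dot y\le3y^2/2$ until it reaches $y=y_1$. The time this takes tends to infinity as $y_0\to0$.

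Suppose that the assertion fails along a sequence $y_0\to0$, and shift time so that $y(0)=y_1$. A subsequence of the orbits converges to a non-constant orbit of some $\bF(\cdot,\zeta)$, which tends to $\bu_-(\zeta)$ as $t\to-\infty$. This orbit is attracted to $\bu_+(\zeta)$. Attraction to a sink is an open condition in $(\bu,x)$, so we have a contradiction.

Now fix $y_0$. By compactness and continuous dependence, for small $N$ and $\omega_0$ the cell enters a small neighborhood of $\bu_+(x)$ within a bounded time after $T$. The estimate follows from the exponential stability of the sink and from $|\dot\omega|\le\omega_0\omega$.

(iii) The difference $\bu-\ou$ solves a linear equation with forcing $O(\omega)$. Its matrix is the mean of $\nabla_\bu\bF$ over the segment from $\ou$ to $\bu$. In the coordinates $(y,\bz)$, the first diagonal entry is $y+\overline y+O(\Theta)\le-c\Theta^{1/2}$. The off-diagonal blocks are $O(\Theta^{1/2})$, and the last block differs from the stable part of $\nabla_\bu\bF(\bu_f,x)$ by $O(\Theta^{1/2})$. For a small fixed $\epsilon>0$ and small $\Theta$, the function $\mathcal V=|y-\overline y|+\epsilon|\bz-\overline\bz|$ therefore satisfies $\dot{\mathcal V}\le-c|\mu|^{1/2}\mathcal V+C\omega$. The same computation for the matrix $\bA(x)$ proves \eqref{expA}.
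\end{proof}

\end{document}
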